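\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}

\title{Nonintegrability of the motion of a cylinder\\ and two or more vortices in an ideal fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A free circular cylinder interacting with $n\ge1$ point vortices is shown to be Liouville integrable by real-analytic integrals only for $n=1$. For every $n\ge2$, and for all values of the mass, the radius and the circulations, the system has compact invariant sets of positive topological entropy. For $n=2$ they are produced by transversal homoclinic orbits. This proves a conjecture of Borisov and Mamaev and shows that there are no exceptional values of the parameters.
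\end{abstract}

\section{The equations of motion}

A circular cylinder of radius $R$ moves freely in an unbounded plane ideal fluid, which is at rest at infinity and contains $n$ point vortices. We identify the plane with $\mathbb C$. Let $v$ be the velocity of the cylinder, let $z_j$ be the position of the $j$th vortex relative to its center, and put $w_j=z_j-R^2/\bar z_j$. The phase space consists of all $v$ and all distinct $z_j$ with $|z_j|>R$. The equations, due to Ramodanov \cite{R1,R2} and to Shashikanth, Marsden, Burdick and Kelly \cite{SMBK}, are
\begin{equation}\label{eq}
\dot z_j=-v+\operatorname{grad}\varphi_j(z_j),\qquad
\mu\dot v=-i\lambda v-i\sum_j\lambda_j\dot w_j .
\end{equation}
Here $\varphi_j$ is obtained from the potential
\[
\varphi(z)=-\frac{R^2\Re(v\bar z)}{|z|^2}-\lambda\arg z+\sum_j\lambda_j\bigl(\arg(z-R^2/\bar z_j)-\arg(z-z_j)\bigr)
\]
by omitting the term singular at $z_j$. The mass $\mu>0$ includes the added mass, and $\lambda_j\neq0$ are the strengths of the vortices. The constant $\lambda\in\mathbb R$ is the total strength, so the cylinder itself carries $\lambda-\sum\lambda_j$. The energy is
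\begin{equation}\label{H}
H=\frac{\mu|v|^2}2+\sum_j\Bigl(\frac{\lambda_j^2}2\ln(|z_j|^2-R^2)-\lambda\lambda_j\ln|z_j|\Bigr)
+\sum_{i<j}\lambda_i\lambda_j\ln\frac{|z_i\bar z_j-R^2|}{|z_i-z_j|}.
\end{equation}

Borisov and Mamaev \cite{BM} found a Poisson structure and a second integral for \eqref{eq}, and proved integrability for $n=1$. They conjectured that the system is nonintegrable for $n\ge2$, and left open whether special values of the parameters or of the known integrals give integrable cases. Numerical Poincar\'e sections for $n=2$ in \cite{BMR} support the conjecture. The same paper notes that for $n=2$ the motion is integrable if the total strength and the momentum vanish, a case studied further in \cite{RS}. We know of no proof of nonintegrability for any values of the parameters.

Below we prove the conjecture for all $n\ge2$ and all parameters. For two vortices we compute a splitting of separatrices, as Ziglin \cite{Z80} did for the restricted four-vortex problem. The remaining vortices are then placed very close to the cylinder, where they act as fast rotors. The motion of one or two vortices close to a fixed wall was recently studied by F\'ejoz and Wang \cite{FW}.

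\section{The Hamiltonian structure and reduction}

Put $P=P_1+iP_2=\mu v+i\sum\lambda_jw_j$. In the variables $P,z_j$ the bracket of \cite{BM} is constant (compare \cite{BMR,VKM}), with nonzero entries
\[
\{P_1,P_2\}=\lambda,\qquad \{\Re z_j,\Im z_j\}=-1/\lambda_j .
\]
Up to an additive constant, the second integral is
\[
F=|P|^2-\lambda\sum_j\lambda_j(|z_j|^2-R^2).
\]
For $\lambda\ne0$ there are $n+1$ degrees of freedom, and $F$ generates the simultaneous rotation of $P$ and all $z_j$. For $\lambda=0$ the symplectic leaves are $P=\const$, and there are $n$ degrees of freedom.

We call a system with $l$ degrees of freedom \emph{analytically integrable} in a connected open set if it has there $l$ real-analytic first integrals in involution whose differentials are independent at some point.

\begin{theorem}\label{main}
Let $n\ge2$, and let $\mu,R>0$, $\lambda\in\mathbb R$ and $\lambda_1,\dots,\lambda_n\ne0$ be arbitrary. For every $f$ in some half-line, each symplectic leaf that meets the level $F=f$ contains a compact invariant set $\Lambda\subset\{F=f\}$ such that
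\begin{enumerate}
\item the flow on $\Lambda$ has positive topological entropy;
\item neither the system on the leaf nor the reduced system \eqref{red} below is analytically integrable in any connected neighborhood of $\Lambda$ (respectively, of its projection).
\end{enumerate}
For $n=2$ the reduced system has a hyperbolic periodic orbit with a transversal homoclinic orbit.
\end{theorem}

\begin{corollary}
For any values of the parameters, the system \eqref{eq} with $n\ge1$ is Liouville integrable by real-analytic integrals if and only if $n=1$.
\end{corollary}

The case $n=1$ is \cite{BM}. For $\lambda=0$, a complete set of integrals on the whole phase space would be independent on almost every leaf, so the theorem excludes it too.

If some $\lambda_j$ differs from $\lambda$, we number the vortices so that $\lambda_2\ne\lambda$. Otherwise $\lambda_1=\lambda_2$. After rescaling length, time and velocity, possibly reversing time, we may assume $R=1$ and $\lambda_1=1$.

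Write $z_j=r_je^{i\theta_j}$ and $I_j=\lambda_j(r_j^2-1)/2$. Then $\theta_j,I_j$ are canonical and $F=|P|^2-2\lambda\sum I_j$. On the part of the level $F=f$ where $P\ne0$ we rotate $P$ into $i\rho$, $\rho>0$. The form $dP_1\wedge dP_2$ vanishes on this ray, so the reduced system has the symplectic form $\sum dI_j\wedge d\theta_j$. Its Hamiltonian, up to a constant, is
\begin{equation}\label{red}
\begin{split}
\cH_n={}&\frac1{2\mu}\Bigl|\rho-2\sum_j\frac{I_je^{i\theta_j}}{r_j}\Bigr|^2
+\sum_j\Bigl(\frac{\lambda_j^2}2\ln|I_j|-\lambda\lambda_j\ln r_j\Bigr)\\
&+\frac12\sum_{i<j}\lambda_i\lambda_j\ln\Bigl(1+\frac{(r_i^2-1)(r_j^2-1)}{|z_i-z_j|^2}\Bigr),
\qquad \rho^2=f+2\lambda\sum_jI_j .
\end{split}
\end{equation}
For $\lambda=0$ this is simply the system on a leaf with $|P|^2=f$.

We shall need one limit of the integrable case $n=1$. Let $f=p^2$ with $p$ large, so that the cylinder moves fast, and put
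\begin{equation}\label{scale}
I=\frac{\mu y}{4p},\qquad \tau=\frac{2pt}{\mu}.
\end{equation}
In the canonical variables $\theta,y$ and the time $\tau$ the Hamiltonian is
\begin{equation}\label{h}
2\cH_1=\const+h(\theta,y)+O(1/p),\qquad h=\ln y-y\cos\theta,
\end{equation}
with a remainder analytic in $\theta,y,1/p$. The function $h$ has a saddle at $(0,1)$, where $h=-1$. For $\delta\ge0$ the equation $h=-1-\delta$ has a unique root $y=Y_\delta(\theta)\in(0,1]$. The angular velocity along this curve is
\[
V_\delta(\theta)=1/Y_\delta(\theta)-\cos\theta .
\]
For $\delta>0$ the curve is a periodic orbit around the cylinder. For $\delta=0$ and $0<\theta<2\pi$ it is a homoclinic loop. Since there is one degree of freedom, the saddle and the loop persist for large $p$. The loop approaches the saddle exponentially in $\tau$, uniformly in $p$.

\section{Splitting of separatrices for the case of two vortices}

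\begin{proposition}\label{two}
Let $\vartheta>0$. For all $f$ in some half-line, the system $\cH_2$ has a hyperbolic periodic orbit with a transversal homoclinic orbit. Moreover, the period $T(e)$ of this periodic orbit, continued with respect to the energy $e$, satisfies $T'>-\vartheta T$.
\end{proposition}

The inequality will be used only for $n\ge3$. We treat separately the cases $\lambda_2\ne\lambda$ and $\lambda_1=\lambda_2$, which together cover all possibilities.

\subsection{The case $\lambda_2\neq\lambda$: a distant vortex}

Let $\gamma=\lambda-\lambda_2\neq0$ be the total strength of the cylinder and the first vortex. Put
\[
\Pi=P-i\lambda_2z_2,\qquad c=i\Pi/\gamma,\qquad D=z_2+c,\qquad A=I_1-|\Pi|^2/(2\gamma).
\]
Then $\{\Pi_1,\Pi_2\}=\gamma$, the variables $\Pi$, $z_1$, $D$ commute with one another, and
\[
F=\lambda\lambda_2-\gamma\lambda_2|D|^2-2\lambda A .
\]
Take $f=\lambda\lambda_2-\gamma\lambda_2\eps^{-2}$ with small $\eps>0$. Such values fill a half-line. We perform the reduction by making $D$ real and positive, so that
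\[
D^2=\eps^{-2}-2\lambda A/(\gamma\lambda_2).
\]
The reduced variables are $\Pi,z_1$, and they will range over a compact set independent of $\eps$. Since $P=\lambda\Pi/\gamma+i\lambda_2D\ne0$, this is another chart for the system $\cH_2$.

Let $u=(\Pi-iw_1)/\mu$, and let
\[
H_0=\tfrac12\mu|u|^2+\tfrac12\ln(r_1^2-1)-\gamma\ln r_1
\]
be the Hamiltonian of the problem with one vortex and total strength $\gamma$. Formula \eqref{H} becomes
\[
H=H_0-\gamma\lambda_2\ln r_2+\lambda_2\Re\Bigl[-\frac{iu}{z_2}+\ln\Bigl(1-\frac1{\bar z_1z_2}\Bigr)-\ln\Bigl(1-\frac{z_1}{z_2}\Bigr)\Bigr]
+\frac{\lambda_2^2}{2\mu r_2^2}+\frac{\lambda_2^2}2\ln\Bigl(1-\frac1{r_2^2}\Bigr).
\]
We substitute $z_2=D-c$ and use the identity $\gamma c+w_1=i\mu u$. This gives
\begin{gather*}
H=\const+H_0+\eps\lambda_2(\mu-1)\Re(iu)+\eps^2(\lambda_2\Re Q+\lambda A)+O(\eps^3),\\
Q=(w_1-iu)c+\tfrac12\gamma c^2+\tfrac12(z_1^2-\bar z_1^{-2}).
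\end{gather*}
The canonical translation $\Pi\mapsto\Pi+i\eps\lambda_2(\mu-1)$ removes the term of order $\eps$ and changes the term of order $\eps^2$ only by a constant. Along the flow of $H_0$ we have $\dot c=u$, and the same identity yields
\begin{equation}\label{Q}
Q=Q_1+\frac{i(\mu-2)}4\,\frac{d(c^2)}{dt},\qquad Q_1=\frac{w_1}2\Bigl(c+z_1+\frac1{\bar z_1}\Bigr).
\end{equation}

Write $\Pi=i\rho e^{i\alpha}$, $z_1=re^{i(\alpha+\theta)}$ and $I=I_1$. The pairs $(\theta,I)$ and $(\alpha,A)$ are canonical. Up to a constant, $H_0$ is the function $\cH_1$ with $\lambda$ and $f$ replaced by $\gamma$ and $-2\gamma A$. Put $-2\gamma A=p^2$. For large $p$, in the variables \eqref{scale},
\begin{gather*}
\Omega:=\frac{\partial H_0}{\partial A}=-\frac\gamma\mu\Bigl(1-\frac{2I\cos\theta}{r\rho}\Bigr)=-\frac\gamma\mu\bigl(1+O(p^{-2})\bigr),\\
g:=e^{-2i\alpha}Q_1=\frac{Ie^{i\theta}}r\Bigl(-\frac\rho\gamma+\Bigl(r+\frac1r\Bigr)e^{i\theta}\Bigr)=-\frac{\mu}{4\gamma}\bigl(ye^{i\theta}+O(1/p)\bigr).
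\end{gather*}

Since $\Omega\ne0$, we can take $\alpha$ as the time on an energy level, as in \cite{HM}. We obtain a system with one degree of freedom, which has the saddle and the loop of Section~2, under the periodic perturbation $\eps^2(\lambda_2\Re Q+\lambda A)/\Omega+O(\eps^3)$. Its Melnikov potential is the integral over $\alpha$ of the difference between the values of the perturbation on the loop and at the saddle. The term $\lambda A$ contributes a constant, and the total derivative in \eqref{Q} contributes zero. Hence, as a function of the phase $\alpha_0$,
\[
\cL(\alpha_0)=\const+\lambda_2\Re(Ce^{2i\alpha_0}),\qquad
C=\int_{-\infty}^\infty\Bigl(\frac g\Omega-\frac{g_*}{\Omega_*}\Bigr)e^{2i\alpha}\,d\alpha .
\]
Here the star marks values at the saddle, and the loop is parametrized so that $\theta=\pi$ at $\alpha=\tau=0$. We have $d\alpha/d\tau=-\gamma(1+O(p^{-2}))/(2p)$, so dominated convergence gives
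\[
\lim_{p\to\infty}pC=\frac{\mu^2}{8|\gamma|}\int_{-\infty}^\infty(ye^{i\theta}-1)\,d\tau ,
\]
where the integral is taken along $y=Y_0(\theta)$. On this loop $y\cos\theta-1=\ln y<0$. Therefore $C\ne0$ for large $p$, and the critical points of $\cL$ are nondegenerate. By Melnikov's theorem, for fixed large $p$ and all small $\eps$ the periodic orbit born from the saddle has a transversal homoclinic orbit.

At $\eps=0$ its period is $2\pi/|\Omega_*|$. Now $\Omega_*$ is analytic in $1/p$, and $de/dp=p/\mu+O(1/p)$. Thus $T'/T=O(p^{-4})$. If $p$ is chosen large enough, the inequality $T'>-\vartheta T$ holds at $\eps=0$, and so for all small $\eps$.

\subsection{The case $\lambda_1=\lambda_2$: overtaking near the cylinder}

The preceding argument fails when $\lambda=\lambda_1=\lambda_2$, because the cylinder and one vortex then drift away from the other vortex. Instead we put both vortices near the cylinder. Take $f=p^2$, $\eps=\mu/(4p)$ and $I_j=\eps y_j$. In the time $\tau$ the Hamiltonian is
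\begin{equation}\label{wall}
\mathbf H=h_\eps(\theta_1,y_1)+h_\eps(\theta_2,y_2)+\ln\Bigl(1+\frac{4\eps^2y_1y_2}{|z_1-z_2|^2}\Bigr)+O(\eps^2),
\end{equation}
where $h_\eps=h+O(\eps)$, and both $h_\eps$ and the remainder are analytic in $\theta_j,y_j,\eps$.

Fix a small $\delta>0$. We work near the states in which the first vortex lies on the closed loop $y=Y_0$ and the second on the curve $y=Y_\delta$. The energy $E$ is then close to $-2-\delta$. Since $V_\delta>V_0$, the second vortex keeps overtaking the first. The interaction is of order one during each overtaking, but it lasts only for a time $O(\eps)$.

\paragraph{The period map.}
Put $\sigma(\theta)=\int_0^\theta d\theta/V_\delta$ and $T=\sigma(2\pi)$. Introduce the canonical pairs $(q,a)$ and $(s,S)$ by
\[
q=\theta_1,\qquad s=\sigma(\theta_2)-\sigma(\theta_1)\bmod T,\qquad S=y_2V_\delta(\theta_2),\qquad a=y_1+S/V_\delta(q).
\]
Overtaking occurs at $s=0$, and there $a=y_1+y_2$. We want to use $s$ as the time. With
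\[
b=\Bigl(1+4\eps^{-2}\sin^2\frac{\theta_2-\theta_1}2\Bigr)^{-1}
\]
the logarithm in \eqref{wall} is
\[
\ln\Bigl(1+\frac{4y_1y_2\,b}{4b(y_1-y_2)^2/(r_1+r_2)^2+(1-b)r_1r_2}\Bigr).
\]
Regard $b\in[0,1]$ for the moment as an independent parameter. At $\eps=0$ we solve $\mathbf H=E$ for $S$ in two situations.

If $b=0$, the vortices are uncoupled, and on the states under consideration
\[
\partial\mathbf H/\partial S=1-V_0(q)/V_\delta(q)>0 .
\]

If $s=0$ and $b=1/(1+x^2)$, then in terms of $d_x=y_1-y_2\in(0,a)$
\[
\mathbf H=\ln\frac{a^2-d_x^2}4-a\cos q+\ln\frac{a^2+x^2}{d_x^2+x^2}.
\]
This function has negative derivative in $d_x$, so again $\partial\mathbf H/\partial S>0$. If $d=d(q,a,E)$ denotes the root of $\mathbf H=E$ at $x=\infty$, then the root at any $x$ is
\[
d_x=\sqrt{d^2+m_x^2},\qquad m_x=\frac{a^2-d^2}{\sqrt{x^2+2a^2-d^2}} .
\]

By the implicit function theorem, $S$ is an analytic function of $q,a,s,E,b,\eps$ near the compact set formed by these two families. For $|s|\le T/2$ the actual value of $b$ is $(1+s^2k^2/\eps^2)^{-1}$, where $k(q,s)>0$ is smooth and $k(q,0)=V_\delta(q)$. So for small $\eps$ the actual values of $(s,b)$ are close to this set, and all $q$-derivatives of $b$ are $O(b)$. The motion in the time $s$ therefore has the Hamiltonian
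\[
-S=-S^\eps-b\widetilde S+O(\eps^2).
\]
Here $-S^\eps$ corresponds to the uncoupled system $h_\eps+h_\eps$. The function $\widetilde S$ and its derivatives in $q,a,E$ are bounded, and the $O(\eps^2)$ estimate holds with these derivatives.

We have $\int b\,ds=O(\eps)$. The substitution $s=\eps x/V_\delta(q)$ and dominated convergence give
\begin{equation}\label{K}
-\frac1\eps\int_{-T/2}^{T/2}b\widetilde S\,ds\longrightarrow\frac12K(a,d),\qquad
K(a,d)=\int_{-\infty}^\infty(d_x-d)\,dx,
\end{equation}
together with all derivatives in $q,a,E$. By variation of constants, the map from $s=-T/2$ to $s=T/2$ equals the uncoupled map with the time-$\eps$ flow of $K/2$ inserted at $s=0$, up to an error $o(\eps)$ in every $C^r$ norm. The error moves compact pieces of the invariant manifolds by $o(\eps)$ in $C^1$.

The uncoupled map has a hyperbolic fixed point with a doubled separatrix. On the separatrix, an overtaking at the angle $\theta\in(0,2\pi)$ has $a=Y_0+Y_\delta$ and $d=Y_0-Y_\delta$. Let $\kappa(\theta)$ be the corresponding value of $K$, and put
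\[
U(\theta)=\int_\pi^\theta\Bigl(\frac1{V_0}-\frac1{V_\delta}\Bigr)d\theta,\qquad G(U)=\kappa(\theta(U))-\kappa(0).
\]
The function $U$ maps $(0,2\pi)$ onto $\mathbb R$, and $G$ is even. Between consecutive overtakings the second vortex makes one extra turn, so $U$ increases by $T$. Thus the Melnikov potential of the map \cite{DR} is, up to a constant factor,
\[
\cL(U)=\sum_{k\in\mathbb Z}G(U+kT).
\]
It has a critical point at $U=0$. If this point is nondegenerate, there is a transversal homoclinic orbit for all small $\eps$.

\paragraph{Nondegeneracy.}
We show that $\cL''(0)\to+\infty$ as $\delta\to0$. In this paragraph $c$ and $C$ are positive constants independent of $\delta$, and $\asymp$ means equality up to such factors.

Let $a$ range over a compact subset of $(0,\infty)$, and let $d$ be small. The integrand in \eqref{K} is $m_x^2/(d_x+d)$, and $m_x\asymp1/(1+|x|)$. Applying $\partial_a$ or $d\,\partial_d$ to it any fixed number of times does not increase its order of magnitude. Hence
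\begin{equation}\label{K1}
K\asymp\ln(1/d),\qquad |\nabla^jK|\le Cd^{-j}\ln(1/d)\quad(j=1,2).
\end{equation}
At fixed $m_x$, the $d$-derivative of the integrand is $d/d_x-1$. Its modulus is at most $\min(1,m_x^2/2d^2)$, whose integral is $O(1/d)$. The dependence of $m_x$ on $d$ adds only $O(K)$. Also, $K$ is homogeneous of degree two. Therefore
\begin{equation}\label{K2}
|K_d|\le C/d,\qquad K_a=(2K-dK_d)/a\ge c\ln(1/d).
\end{equation}

Near the saddle $h=-1+\frac12\theta^2-\frac12(1-y)^2+\dots$. It follows that $V_\delta\asymp\theta+\sqrt\delta$ for $0<\theta\le\pi$ and small $\delta\ge0$. From $\partial_\delta Y_\delta=-1/V_\delta$ and $Y_\delta'=-Y_\delta\sin\theta/V_\delta$ we obtain
\begin{gather*}
d\asymp V_\delta-V_0\asymp\frac\delta{\theta+\sqrt\delta},\qquad
U'\asymp\frac{\delta}{\theta(\theta+\sqrt\delta)^2},\qquad T\asymp\ln(1/\delta),\\
|Y_\delta'|+|V_\delta'|\le C,\qquad |Y_\delta''|\le C/\theta .
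\end{gather*}
The last two bounds hold for $\delta=0$ as well.

At $\theta=\pi$ we have $Y_\delta'=0$ and $Y_\delta''=Y_\delta/V_\delta$. So $a''\ge c$, $d''=O(\delta)$ and $d\asymp\delta$. By \eqref{K2}, $\kappa''(\pi)=K_aa''+K_dd''\ge c\ln(1/\delta)$. Since $\kappa'(\pi)=0$,
\[
G''(0)=\kappa''(\pi)/U'(\pi)^2\ge c\,\delta^{-2}.
\]

For $0<\theta\le\sqrt\delta$ we have $d\asymp\sqrt\delta$. The function $W=1/U'=V_0V_\delta/(V_\delta-V_0)$ satisfies $W\asymp\theta$ and $|W'|\le C$ there. So \eqref{K1} gives
\[
|G''|=|WW'\kappa'+W^2\kappa''|\le C\,\theta\,\delta^{-1/2}\ln(1/\delta).
\]
Integrating the estimate for $U'$, we find $|U|\le C(1+\ln^+(\sqrt\delta/\theta))$. Hence at $U=-kT$, $k\ge1$, we have $\theta\le C\sqrt\delta\,e^{-ckT}$. Consequently $\sum_{k\ne0}|G''(kT)|\le C\ln(1/\delta)$, which is negligible compared with $G''(0)$.

We fix $\delta$ with $\cL''(0)>0$ and obtain a transversal homoclinic orbit for all large $f$. The period of the periodic orbit in the time $\tau$ is $\oint(\partial S/\partial E)\,ds$. As $\eps\to0$ it converges, with its $E$-derivative, to $\int_0^{2\pi}d\theta/V_\delta$, where $\delta=-2-E$. This limit has positive derivative in $E$, because $\partial_\delta V_\delta>0$. So $T'>0$ for small $\eps$, and Proposition~\ref{two} is proved.\qed

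\section{The case of $n$ vortices}

Put $m=n-2$ and $c_j=\lambda_{j+2}^2/2$ for $j=1,\dots,m$. We apply Proposition~\ref{two} to the first two vortices, with the same $\lambda$ and with $\vartheta=1/\sum c_j$, and fix $f$ in the resulting half-line. If $m=0$, then $\vartheta$ is arbitrary and the variables $s,J$ below are absent.

\subsection{Vortices near the cylinder as fast rotors}

\begin{lemma}\label{av}
Let $\mathcal K$ be a compact subset of the phase space of $\cH_2$, let $r\in\mathbb N$, and let $\epsilon>0$. There exist $\ell_1,\dots,\ell_m\in(0,\epsilon)$ and a symplectic chart $(\xi,s,J)$ in the phase space of $\cH_n$, with
\[
\xi\text{ near }\mathcal K,\qquad s_j\in\mathbb R/\ell_j\mathbb Z,\qquad |J_j-1|<\tfrac12,
\]
in which $\cH_n$ is, up to a constant, $\epsilon$-close in $C^r$ to
\begin{equation}\label{prod}
\cH_2(\xi)+\sum_jc_j\ln J_j .
\end{equation}
\end{lemma}

\begin{proof}
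We add the vortices one at a time, so it is enough to describe the last step. Let the coordinates $\zeta$ of the first $n-1$ vortices range over a compact set. Put $\theta=\theta_n$ and $I_n=\eta J$, where $\eta$ is small and has the sign of $\lambda_n$. By \eqref{red},
\[
\cH_n=\const+\cH_{n-1}(\zeta)+c_m\ln J+\eta\,W(\zeta,\theta,J,\eta)
\]
with $W$ analytic. The last vortex contributes $\eta\,dJ\wedge d\theta$ to the symplectic form.

We average over $\theta$. Suppose that the part of the Hamiltonian with zero mean in $\theta$ is $\eta^kW_k$, $k\ge1$. Solve $(c_m/J)\,\partial_\theta\chi=W_k$. The time-one map of the Hamiltonian $\eta^{k+1}\chi$ moves points by $O(\eta^k)$ and replaces $\eta^kW_k$ by terms of order $\eta^{k+1}$. After $r$ steps the dependence on $\theta$ is $O(\eta^{r+1})$ with all derivatives.

In the canonical variables $s=\eta\theta$ and $J$, the Hamiltonian is then $O(\eta)$-close in $C^r$ to $\const+\cH_{n-1}(\zeta)+c_m\ln J$. Its period in $s$ is $2\pi|\eta|$. It remains to choose $\eta$ small after the chart for $n-1$ vortices has been fixed.
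\end{proof}

\subsection{An invariant set of positive entropy}

Let $E$ be the energy of the homoclinic orbit of $\cH_2$. Near one of its points choose flow-box coordinates $(\tau,e,x,y)$ in which $\cH_2=e$ and the symplectic form is $de\wedge d\tau+dy\wedge dx$. By transversality we may require that, for each $e$ near $E$, the stable and unstable manifolds meet the small section $\tau=0$ along $x=0$ and $y=0$ respectively.

For every large $N$, the first return map $(x,y)\mapsto(x',y')$ of this section has a branch formed by the orbits that make $N$ turns near the periodic orbit. We use the standard cross form of these branches \cite{SSTC}. In our setting it also follows from Moser's normal form \cite{Mo}, with $e$ as a parameter. The data $(y,x',e)$, in a neighborhood of $(0,0,E)$ independent of $N$, determine the orbit. The values $x$ and $y'$ are exponentially small in $N$, with their derivatives. The return time is $T_N=NT(e)+O(1)$ in $C^1$.

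The Maupertuis action of this orbit plus $xy$ is a function $S_N(y,x',e)$ with
\[
dS_N=x\,dy+y'\,dx'+T_N\,de .
\]
Up to an error exponentially small in $C^2$, it equals $A_N(e)=S_N(0,0,e)$. Moreover $A_N'=NT+O(1)$ and $A_N''=NT'+O(1)$.

On the level $E$ of the Hamiltonian \eqref{prod} we have $e=E-\sum c_j\ln J_j$. Put $B_N(J)=A_N(E-\sum c_j\ln J_j)$. At $J=\mathbf 1=(1,\dots,1)$ its Hessian is
\[
\partial_i\partial_jB_N=N\,(Tc_j\delta_{ij}+T'c_ic_j)+O(1).
\]
The matrix in parentheses is positive definite, by the Cauchy--Schwarz inequality and the condition $T'>-T/\sum c_j$. So there is $r_0>0$ such that, for all large $N$,
\begin{equation}\label{convex}
\mathrm{Id}\le B_\sigma''\le M\,\mathrm{Id}\quad\text{for }|J-\mathbf 1|\le r_0,\ \ \sigma\in\{N,N+1\},\qquad 1\le M=O(N).
\end{equation}

The two branches $\sigma=N,N+1$ of the return map of \eqref{prod} have the generating functions $J\cdot s'+S_\sigma(y,x',E-\sum c_j\ln J_j)$. Fix $N$, and apply Lemma~\ref{av} to a compact neighborhood of the periodic and homoclinic orbits. The corresponding branches for $\cH_n$ are exact symplectic and arbitrarily $C^1$-close to these. Hence they have generating functions
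\[
J\cdot s'+B_\sigma(J)+R_\sigma(y,x',J,s'),\qquad |y|,\ |x'|,\ |J-\mathbf 1|\le r_0,
\]
where $R_\sigma$ is periodic in $s'$ and $r_0$ has been decreased if necessary.

Let $\varkappa$ bound the first and second derivatives of $R_\sigma$, and let $\ell=|(\ell_1,\dots,\ell_m)|$. By choosing first $N$ large and then $\epsilon$ small, we make
\begin{equation}\label{small}
M\varkappa\ \text{ and }\ M\ell\ \text{ as small as we wish.}
\end{equation}

Given a sequence $\sigma_k\in\{N,N+1\}$, write $B_k=B_{\sigma_k}$ and $R_k=R_{\sigma_k}(y_k,x_{k+1},J_k,s_{k+1})$. The orbits with this code are the solutions of
\begin{equation}\label{orb}
\begin{aligned}
x_k&=\partial_yR_k, & y_{k+1}&=\partial_{x'}R_k,\\
s_k-s_{k+1}&\equiv B_k'(J_k)+\partial_JR_k,\qquad & J_{k+1}-J_k&=\partial_{s'}R_k,
\end{aligned}
\end{equation}
where $\equiv$ is equality modulo the periods $\ell_j$.

The difficulty is to prevent the actions $J_k$ from drifting away. We do this by a variational argument in the spirit of Aubry--Mather theory \cite{BK}, eliminating the hyperbolic variables as in the anti-integrable limit \cite{BT}.

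\begin{lemma}\label{code}
For every code, \eqref{orb} has a solution with $|x_k|,|y_k|,|J_k-\mathbf 1|\le r_0/2$ for all $k\in\mathbb Z$.
\end{lemma}

\begin{proof}
By compactness it suffices to treat periodic codes. For periodic sequences consider the sum over a period
\[
\cA=\sum_k\Bigl[B_k(J_k)+R_k-x_ky_k+(J_k-\mathbf 1)\cdot(t_k-B_k'(\mathbf 1))\Bigr],
\]
where $t_k\in\mathbb R^m$ and $|t_k|\le r_0/2$. For the moment $s$ and $t$ are independent.

By \eqref{convex}, the map $J\mapsto B_k'(J)-B_k'(\mathbf 1)$ has an inverse $Z_k$ on the ball of radius $r_0$, and $M^{-1}\mathrm{Id}\le Z_k'\le\mathrm{Id}$. Stationarity of $\cA$ in $x,y,J$ means
\begin{equation}\label{stat}
x_k=\partial_yR_k,\qquad y_{k+1}=\partial_{x'}R_k,\qquad J_k=Z_k(-t_k-\partial_JR_k).
\end{equation}
The right-hand sides define a contraction in the supremum norm. So \eqref{stat} determines $x,y,J$ as smooth functions of $s,t$. After substituting them we have $\partial\cA/\partial t_k=J_k-\mathbf 1$ and $|J_k-Z_k(-t_k)|\le\varkappa$. Since $t\cdot(Z_k(-t)-\mathbf 1)\le-|t|^2/M$, integration along a ray gives, with all other variables fixed,
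\begin{equation}\label{ray}
\cA(t_k)-\cA(0)\le-\frac{|t_k|^2}{2M}+\varkappa|t_k| .
\end{equation}

Now maximize $\cA$ over the nonempty compact set of pairs $(s,t)$ such that
\begin{equation}\label{constr}
s_{k+1}-s_k\equiv t_k-B_k'(\mathbf 1)\quad\text{for all }k.
\end{equation}
This constraint allows us to replace a single $t_k$ by a vector $\tilde t_k$ with $|\tilde t_k|\le\ell$, changing neither $s$ nor the other $t_i$. We have $\cA(\tilde t_k)\ge\cA(0)-r_0\ell$. At a maximum, therefore, \eqref{ray} gives
\[
|t_k|^2\le2M\varkappa|t_k|+2M\ell r_0 .
\]
By \eqref{small}, $|t_k|<r_0/4$ for every $k$, and so the maximum is interior.

We may thus add a small vector to $s_{k+1}$ and $t_k$ while subtracting it from $t_{k+1}$. Stationarity under this variation is the last equation in \eqref{orb}. The other equations and the required bounds follow from \eqref{stat} and \eqref{constr}.
\end{proof}

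The solutions with these bounds form a compact invariant set of the return map. The two branches have disjoint domains, so the code is continuous and maps this set onto the full shift on two symbols. By the variational principle, the set carries an ergodic measure $\nu_0$ with entropy $\ent(\nu_0)>1/2$.

\begin{lemma}\label{exp}
The Lyapunov exponents $\chi_1\ge\chi_2\ge\dots$ of $\nu_0$, listed with multiplicity, satisfy
\begin{equation}\label{gap}
\chi_1>\chi_2,\qquad \ent(\nu_0)>\sum_{i\ge2}\max(\chi_i,0).
\end{equation}
\end{lemma}

\begin{proof}
For $m=0$ this follows from Ruelle's inequality. Let $m\ge1$, put $\beta=1/(4m)$, and suppose that $\chi_2>\beta$. Then along a typical orbit the linearization of \eqref{orb} has a nonzero solution with $\delta x_0=0$ and with finite norm $\|\cdot\|=\sup_{k\le0}e^{-\beta k}|\cdot_k|$. Put $X=\|(\delta x,\delta y,\delta J)\|$ and $\Psi=\|\delta s\|$.

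The first line of \eqref{orb} bounds $\delta x_k$ for $k\le-1$ and $\delta y_k$ for $k\le0$. Summing the equations of the second line from $-\infty$ bounds $\delta s_k$ and $\delta J_k$. With $C$ depending only on $m$, we get
\[
X\le C\varkappa(X+\Psi),\qquad \Psi\le CMX+C\varkappa(X+\Psi).
\]
By \eqref{small} this forces $X=\Psi=0$, a contradiction. So $\chi_2\le\beta$.

The return map is symplectic in dimension $2m+2$, so at most $m+1$ exponents are positive. The sum in \eqref{gap} is therefore at most $m\beta=1/4$. Ruelle's inequality then gives $\chi_1>1/4\ge\chi_2$.
\end{proof}

\subsection{Absence of analytic integrals}

It was shown recently that analytically integrable geodesic flows have zero entropy \cite{CJ,LLZ}, and the proof in \cite{LLZ} uses Ziglin's method of leading terms. We need a local statement for a general Hamiltonian flow. Under the condition \eqref{gap} the same method gives it quickly.

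\begin{lemma}\label{crit}
Let an analytic Hamiltonian flow have an ergodic probability measure $\nu$ with compact support whose entropy and exponents satisfy \eqref{gap}. Then the flow is not analytically integrable in any connected neighborhood of $\supp\nu$.
\end{lemma}

\begin{proof}
Choose a time for which the time map of the flow is ergodic. After cutting off the vector field away from $\supp\nu$, we may regard this map as a diffeomorphism of a closed manifold. The Ledrappier--Young formula \cite{LY} states that $\ent(\nu)=\sum\gamma_i\chi_i$. The sum is over the distinct positive exponents, and $\gamma_i$ lies between $0$ and the multiplicity of $\chi_i$. The coefficient $\gamma_1$ is the dimension of the conditional measures on the strongest unstable manifolds.

By \eqref{gap}, these manifolds are curves and $\gamma_1>0$. So almost every point $\xi$ is a limit of other points of $\supp\nu$ along the Oseledets direction $v_+$ of the exponent $\chi_1$. Reversing time, we get the same for the direction $v_-$ of the exponent $-\chi_1$. Oseledets spaces are orthogonal with respect to the symplectic form $\omega$ unless their exponents are opposite. Hence
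\begin{equation}\label{om}
\omega(v_+,v_-)\ne0 .
\end{equation}
Fix such a point $\xi$ whose orbit is dense in $\supp\nu$.

Let $g$ be an analytic first integral that vanishes at $\xi$ to order $k\ge1$, and let $g^\circ$ be its Taylor term of degree $k$ at $\xi$. The order of vanishing is invariant under the flow and upper semicontinuous. Therefore all derivatives of $g$ of order $k-1$ vanish on $\supp\nu$. Differentiating them at $\xi$ along $v_\pm$, we obtain
\begin{equation}\label{dir}
\partial_{v_+}g^\circ=\partial_{v_-}g^\circ=0 .
\end{equation}

Suppose that there are $l$ independent analytic integrals in involution, where $2l$ is the dimension. Ziglin's lemma \cite{Z82} states that, given $l$ functionally independent analytic germs, there are $l$ polynomials in them whose lowest homogeneous terms are algebraically independent. We obtain integrals $g_1,\dots,g_l$ in involution such that $g_1^\circ,\dots,g_l^\circ$ are algebraically independent.

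The lowest terms commute with respect to the constant bracket on the tangent space at $\xi$. At a generic point of that space, the common kernel of $dg_1^\circ,\dots,dg_l^\circ$ is thus Lagrangian. By \eqref{dir} it contains $v_+$ and $v_-$, which contradicts \eqref{om}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suspend the invariant set of Section~4.2 and the measure $\nu_0$. The entropy and the exponents are divided by the mean return time, and two zero exponents are added. So the reduced flow has a compact invariant set with an ergodic measure satisfying \eqref{gap}. In particular its topological entropy is positive, and Lemma~\ref{crit} applies to the reduced system. For $\lambda=0$ this proves assertions 1 and 2.

For $\lambda\ne0$, let $\Lambda$ be the preimage of this set in the level $F=f$. It is a circle bundle over that set and hence compact. Lift the measure to an ergodic measure on $\Lambda$. The entropy does not decrease. The exponents are the same, together with two more zeros coming from the invariant vector field of $F$ and the invariant form $dF$. Thus \eqref{gap} holds again, and Lemma~\ref{crit} applies to the full system.

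The last assertion of the theorem is contained in Proposition~\ref{two}.
\end{proof}

Theorem~\ref{main} leaves no integrable values of the parameters, but it does not describe every level of $F$. Some restriction on the level is necessary, since for $n=2$ and $\lambda=0$ the leaf $P=0$ is integrable \cite{BMR,RS}. It would be interesting to know whether this is the only integrable level.

For $n=2$ the theorem shows that, on the levels considered, the reduced system has no analytic integral independent of the energy. For $n\ge3$ it excludes a complete set of commuting analytic integrals. Whether a smaller number of additional integrals can exist for $n\ge3$ remains open.

\begin{thebibliography}{99}

\bibitem{BK} D. Bernstein, A. Katok, Birkhoff periodic orbits for small perturbations of completely integrable Hamiltonian systems with convex Hamiltonians, \emph{Invent. Math.} 88 (1987), 225--241.

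\bibitem{BT} S. V. Bolotin, D. V. Treschev, The anti-integrable limit, \emph{Russian Math. Surveys} 70 (2015), 975--1030.

\bibitem{BM} A. V. Borisov, I. S. Mamaev, An integrability of the problem on motion of cylinder and vortex in the ideal fluid, \emph{Regul. Chaotic Dyn.} 8 (2003), 163--166.

\bibitem{BMR} A. V. Borisov, I. S. Mamaev, S. M. Ramodanov, Motion of a circular cylinder and $n$ point vortices in a perfect fluid, \emph{Regul. Chaotic Dyn.} 8 (2003), 449--462.

\bibitem{CJ} X. Chen, X. Jiang, A proof of the analytic entropy conjecture, arXiv:2610.14065.

\bibitem{DR} A. Delshams, R. Ram\'irez-Ros, Melnikov potential for exact symplectic maps, \emph{Comm. Math. Phys.} 190 (1997), 213--245.

\bibitem{FW} J. F\'ejoz, Q. Wang, On the dynamics of two vortices in a domain, arXiv:2611.37638.

\bibitem{HM} P. J. Holmes, J. E. Marsden, Horseshoes in perturbations of Hamiltonian systems with two degrees of freedom, \emph{Comm. Math. Phys.} 82 (1982), 523--544.

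\bibitem{LY} F. Ledrappier, L.-S. Young, The metric entropy of diffeomorphisms. Part II, \emph{Ann. of Math.} 122 (1985), 540--574.

\bibitem{LLZ} F. Liu, X. Liu, X. Zhang, Analytic Liouville integrable geodesic flow has zero entropy, arXiv:2610.16640.

\bibitem{Mo} J. Moser, The analytic invariants of an area-preserving mapping near a hyperbolic fixed point, \emph{Comm. Pure Appl. Math.} 9 (1956), 673--692.

\bibitem{R1} S. M. Ramodanov, Motion of a circular cylinder and a vortex in an ideal fluid, \emph{Regul. Chaotic Dyn.} 6 (2001), 33--38.

\bibitem{R2} S. M. Ramodanov, Motion of a circular cylinder and $N$ point vortices in a perfect fluid, \emph{Regul. Chaotic Dyn.} 7 (2002), 291--298.

\bibitem{RS} S. M. Ramodanov, S. V. Sokolov, Dynamics of a circular cylinder and two point vortices in a perfect fluid, \emph{Regul. Chaotic Dyn.} 26 (2021), 675--691.

\bibitem{SMBK} B. N. Shashikanth, J. E. Marsden, J. W. Burdick, S. D. Kelly, The Hamiltonian structure of a two-dimensional rigid circular cylinder interacting dynamically with $N$ point vortices, \emph{Phys. Fluids} 14 (2002), 1214--1227.

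\bibitem{SSTC} L. P. Shilnikov, A. L. Shilnikov, D. V. Turaev, L. O. Chua, \emph{Methods of Qualitative Theory in Nonlinear Dynamics, Part I}, World Scientific, 1998.

\bibitem{VKM} J. Vankerschaver, E. Kanso, J. E. Marsden, The geometry and dynamics of interacting rigid bodies and point vortices, \emph{J. Geom. Mech.} 1 (2009), 223--266.

\bibitem{Z80} S. L. Ziglin, Nonintegrability of a problem on the motion of four point vortices, \emph{Soviet Math. Dokl.} 21 (1980), 296--299.

\bibitem{Z82} S. L. Ziglin, Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics. I, \emph{Funct. Anal. Appl.} 16 (1982), 181--189.

\end{thebibliography}

\end{document}
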